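# On melonic limits for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Feynman amplitudes of invariant cubic tensors on the irreducible representations $V_{k\lambda}$ of a compact semisimple Lie group, as $k\to\infty$. We show that all non-melonic amplitudes are controlled by the amplitude of the cube. We then prove that they are suppressed by a power of the dimension, uniformly in the graph and the tensors, unless the Weyl orbit of $\lambda$ contains a triple of weights of a particular kind. Finally, we show that melonic dominance fails whenever there is such a triple. This determines exactly which groups and weights satisfy the higher rank analogue of the Amit–Roginsky conjecture.

## 1 Introduction

Let $V$ be an irreducible unitary representation of a compact group $G$, of dimension $N>1$. A *coupling* is a $G$-invariant tensor $T\in V^{\otimes3}$ with $\|T\|^2=N$. If we place a coupling or a conjugate coupling at each vertex of a connected cubic graph $\Gamma$ and contract along the edges, we obtain a number $A(\Gamma)$, the *amplitude*. Every graph can be used when $V$ is self-dual, and otherwise we use the bipartite ones. These amplitudes are the group-theoretic factors of the vacuum diagrams of a field theory with cubic interaction $T$.

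A graph is *melonic* if it is obtained from the theta graph by repeatedly inserting a double edge into an edge. One always has $|A(\Gamma)|\le N$. For a symmetric coupling, taken to be real in the self-dual case, Schur's lemma shows that every melonic graph has amplitude $N$. *Melonic dominance* means that all other amplitudes are of smaller order, in which case the perturbation series reduces to a closed Schwinger–Dyson equation as $N\to\infty$.

Amit and Roginsky [AR79] introduced this limit for $SO(3)$, where the coupling is a $3j$-symbol. They conjectured, with numerical support, that non-melonic graphs are suppressed by a power of $N$. Mou and Weichman [MW93] used the same mechanism in a model of turbulence, and it was revisited by Benedetti and Delporte [BD21] and by Biggs, Lin and Maldacena [BLM26]. In this rank one setting the amplitudes are classical spin networks, whose asymptotics were studied in [Rob99, GV13, CM15]. Melonic limits are also known for tensors of fixed rank under orthogonal groups of growing rank [BCGK19].

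Our goal is to decide when the Amit–Roginsky bound holds for a fixed group of arbitrary rank. As far as we know, this has not been determined for any simple group of rank at least two. Couplings are no longer unique in higher rank: for the representation of $SU(3)$ with Dynkin labels $(k,k)$, they span a space of dimension $k+1$. We therefore look for estimates which hold for all couplings and use no formula for their coefficients.

The first step is valid for every compact group. Write $\square(T)$ for the amplitude of the cube with $T$ and $\overline T$ at alternate vertices, where the $i$-th legs are contracted along the $i$-th direction. We prove the following (see Theorem 3.3).

**Theorem 1.** *If $\Gamma$ is not melonic and each of its couplings satisfies $\square(T)\le\varepsilon N$, then $|A(\Gamma)|\le\varepsilon^{1/4}N$.*

The cube is not melonic, so melonic dominance is equivalent to $\square(T)=o(N)$. The role of the cube resembles that of the four-cycle in the theory of quasirandom graphs [CGW89].

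### 1.1 Melonic dominance in higher rank

From now on $G$ is a compact connected semisimple Lie group with Weyl group $W$, and $\lambda\neq0$ is a dominant integral weight. We put $V=V_{k\lambda}$. Two roots $\alpha,\beta$ are *strongly orthogonal* if neither of $\alpha\pm\beta$ is zero or a root.

We call $\lambda$ *exceptional* if there are $\mu_1,\mu_2,\mu_3\in W\lambda$ with $\mu_1+\mu_2+\mu_3=0$ such that the three sets
$$
R_i=\{\text{roots }\alpha:\ \langle\alpha,\mu_i\rangle=0,\ \ \langle\alpha,\mu_j\rangle\ne0\text{ for }j\ne i\}\tag{1}
$$
are strongly orthogonal to each other. For regular $\lambda$ these sets are empty, and only the condition on the sum remains. Our main result is the following (see Theorem 5.2).

**Theorem 2.** *Suppose $\lambda$ is not exceptional. There are $C,\delta>0$, depending only on $G$ and $\lambda$, such that*
$$|A(\Gamma)|\le C\,N^{1-\delta}$$
*for all $k$, all non-melonic graphs $\Gamma$, and all choices of couplings at the vertices of $\Gamma$.*

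In rank one this is the bound proposed by Amit and Roginsky, with an unspecified exponent.

### 1.2 Exceptional weights

In higher rank the bound can fail, and the hypothesis of Theorem 2 is necessary (see Theorem 6.3).

**Theorem 3.** *Suppose $\lambda$ is exceptional. There is $c>0$ such that, for all large $k$ divisible by $6$, the representation $V_{k\lambda}$ has a symmetric coupling with $\square(T)\ge cN$.*

The resulting classification includes the following cases (see Proposition 4.3).

**Corollary.** *Let $G$ be simple.*

1. *In types $A_1$ and $B_2$, melonic dominance holds for every weight $\lambda$ and all couplings.*
2. *In types $A_2$ and $G_2$, it holds for all couplings if and only if $\lambda$ lies on a wall of the Weyl chamber.*
3. *In types $F_4$, $E_6$ and $E_8$, it fails for some couplings whenever $\lambda$ is regular.*
4. *In the remaining types, it holds for all couplings when $\lambda$ lies outside a finite union of proper linear subspaces.*

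### 1.3 Future directions

Our method does not give the best exponent, and we only treat highest weights which grow along a ray.

**Question 1.** *What is the optimal $\delta$ in Theorem 2, and what happens for highest weights whose directions approach an exceptional ray?*

The couplings of Theorem 3 contain a matrix multiplication tensor as a block. For singular exceptional weights, the size of the matrices grows with $k$.

**Question 2.** *For these weights and couplings, is the large $N$ limit dominated by planar graphs?*

The paper is organised as follows. Section 2 fixes conventions and collects the analytic tools. In Section 3 we study the cube and prove Theorem 1. Section 4 relates exceptional weights to the geometry of adjoint orbits. Sections 5 and 6 prove Theorems 2 and 3, and the appendix proves the estimates for coherent states.

## 2 Background

We write $\|X\|$ for the operator norm and $\|X\|_p$ for the Schatten norms. The letters $C$ and $c$ denote positive constants which may change from line to line. They never depend on $k$ or on a coupling. Invariant measures have total mass one.

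### 2.1 Networks

**Definition 2.1.** A *network of size $N$* consists of a connected cubic graph, an $N$-dimensional Hilbert space for each half-edge, and a tensor $T_u$ in the product of the three spaces at each vertex $u$. The two spaces on an edge are conjugate to each other. The *amplitude* is the contraction of the $T_u$ along all edges.

**Definition 2.2.** A tensor in $H_1\otimes H_2\otimes H_3$ is *contractive* if each of the three associated maps $\overline{H_i}\to H_j\otimes H_l$ has norm at most one.

The transposed maps $\overline{H_j}\otimes\overline{H_l}\to H_i$ then also have norm at most one. Applying an operator of norm at most one to a leg preserves contractivity.

For a coupling, the three maps are isometries by Schur's lemma. If $V$ is self-dual we identify $V$ with $\overline V$ by an equivariant unitary. A network of couplings with a bridge has amplitude zero, since either side of the bridge defines an invariant vector in $V$ or $\overline V$.

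### 2.2 Coherent states

Fix an invariant inner product on $\mathfrak g$, and use it to regard weights as elements of a Cartan subalgebra $\mathfrak t$. We write $gx$ for the adjoint action and $G_x$ for the stabiliser of $x$, which is connected. Let $\mathcal O=G\lambda$. Weyl's dimension formula gives $N\asymp k^{\dim\mathcal O/2}$.

For $a\in\mathfrak g$, let $J(a)$ be the self-adjoint operator on $V$ such that $\exp a$ acts by $e^{iJ(a)}$. For $x=g\lambda$, let $v_x$ be the image under $g$ of a unit highest weight vector. It is determined by $x$ up to a phase, the stabiliser of its line is $G_x$, and $\langle v_x,J(a)v_x\rangle=k\langle x,a\rangle$. Let $p_x$ be the projection onto this line.

**Definition 2.3.** For an operator $X$ on $V$ and a function $\varphi$ on $\mathcal O$, put
$$
s_X(x)=\langle v_x,Xv_x\rangle,\qquad \operatorname{Op}(\varphi)=N\int_{\mathcal O}\varphi(x)\,p_x\,dx,\qquad \operatorname{Lip}(X)=\sup_{|a|\le1}\|[J(a),X]\|.
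$$

The map $\operatorname{Op}$ is positive, and $\operatorname{Op}(1)=1$ by Schur's lemma. The next lemma is a quantitative form of Berezin's calculus; compare [Sim80] and, for part (2), [Rie04]. We prove it in Appendix A.

**Lemma 2.4.** *There is $\gamma\in(0,1/2]$ such that the following hold.*

1. $\|Xv_x-s_X(x)v_x\|\le Ck^{-1/2}\operatorname{Lip}(X)$.
2. $\|X-\operatorname{Op}(s_X)\|\le Ck^{-\gamma}\operatorname{Lip}(X)$.
3. *For a fixed smooth function $\varphi$, we have $\operatorname{Lip}(\operatorname{Op}\varphi)\le C$ and $\|\operatorname{Op}(\varphi)v_x-\varphi(x)v_x\|\le Ck^{-1/2}$.*

Part (2) has two consequences. For any $X$ and any density matrix $\varrho$,
$$
\|X\|\le\sup|s_X|+Ck^{-\gamma}\operatorname{Lip}(X),\tag{2}
$$
$$
\Big|\operatorname{tr}(\varrho X)-\int s_X\,d\nu_\varrho\Big|\le Ck^{-\gamma}\operatorname{Lip}(X),\tag{3}
$$
where $\nu_\varrho$ is the probability measure $Ns_\varrho(x)\,dx$. We will also apply these statements to $V\otimes V$ and $\overline V\otimes\overline V$, viewed as irreducible representations of $G\times G$. Their coherent states are $v_x\otimes v_y$ and $\overline v_x\otimes\overline v_y$.

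### 2.3 A sublevel estimate

**Lemma 2.5.** *Let $Z$ be a compact connected Lie group, and let $F_\tau$ be a smooth family of real functions on $Z$. Suppose $F_{\tau_0}$ is real analytic and not identically zero. Then there is $\theta>0$ such that, for $\tau$ near $\tau_0$ and $0<\eta\le1$,*
$$\int_Z\frac{\eta}{|F_\tau(z)+i\eta|}\,dz\le C\eta^\theta .$$

*Proof.* By analyticity and connectedness, $F_{\tau_0}$ vanishes to finite order at every point. So $Z$ is covered by finitely many coordinate boxes, on each of which some derivative $\partial_1^mF_{\tau_0}$ is bounded away from zero. These bounds persist for $\tau$ near $\tau_0$. The one-variable van der Corput sublevel estimate (see [CCW99]) states that $|f^{(m)}|\ge1$ on an interval, with $m\geq1$, implies $|\{|f|\le\epsilon\}|\le C_m\epsilon^{1/m}$. By Fubini, the set $\{|F_\tau|\le\sqrt\eta\}$ has measure at most $C\eta^\theta$ for some $\theta\in(0,1/2]$. The integrand is at most $1$ on this set and at most $\sqrt\eta$ elsewhere. ∎

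## 3 The Cube

### 3.1 The cube norm

**Definition 3.1.** Let $T\in H_1\otimes H_2\otimes H_3$. Place $T$ at the even vertices of $\{0,1\}^3$ and $\overline T$ at the odd ones, and contract the $i$-th legs along the edges in direction $i$. The resulting number is $\square(T)$.

This number is unchanged when the legs of $T$ are permuted. In orthonormal bases, define the *slices* $M_a:\overline{H_1}\to H_2$ by $(M_a)_{ji}=T_{ija}$. The bottom face of the cube contracts to the tensor
$$Q(T)_{abcd}=\operatorname{tr}(M_a^*M_bM_c^*M_d),$$
and the top face contracts to its conjugate. Therefore
$$
\square(T)=\|Q(T)\|^2=\Big\|\sum_aM_a\otimes\overline{M_a}\Big\|_4^4.\tag{4}
$$

**Lemma 3.2.**

1. *The function $T\mapsto\square(T)^{1/8}$ satisfies the triangle inequality.*
2. *Applying an operator of norm at most one to a leg of $T$ does not increase $\square(T)$.*
3. *If $T$ and $T'$ have slices $M_a$ and $M'_a$, then $K=\sum_aM_a\otimes M'_a$ satisfies $\|K\|_4^4\le\square(T)^{1/2}\,\square(T')^{1/2}$.*

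*Proof.* For (1) we follow the argument for Gowers' box norm [Gow06]. Allow a different tensor $T_\omega$ at each vertex $\omega$ of the cube. Cutting the four edges in one direction expresses the amplitude as the Hermitian product of two faces. By Cauchy–Schwarz, its modulus is at most the geometric mean of the amplitudes obtained by doubling each face. Doing this in all three directions gives the bound $\prod_\omega\square(T_\omega)^{1/8}$. Now expand $\square(T+T')$ into $2^8$ terms.

For (2), we may assume the leg is the third one. Then $Q(T)$ changes by a tensor product of four operators of norm at most one.

For (3), expanding the trace gives $\operatorname{tr}(K^*K)^2=\sum Q(T)_{abcd}\,Q(T')_{abcd}$, and we apply Cauchy–Schwarz. ∎

### 3.2 Non-melonic graphs

We will write a network as a composition of contractions. This device was used by Mingo and Speicher [MS12] to bound sums associated to graphs of matrices.

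**Theorem 3.3.** *Consider a network of size $N$ whose graph $\Gamma$ is bridgeless and not melonic. If all its tensors are contractive and satisfy $\square(T_u)\le\varepsilon N$, then $|A(\Gamma)|\le\varepsilon^{1/4}N$.*

*Proof.* Suppose $\Gamma$ has a double edge. Its two vertices define an operator of norm at most one between the two outer edges. Delete these vertices and absorb the operator into a neighbouring tensor. The new graph is bridgeless and not melonic, and the hypotheses on the tensors are preserved by Lemma 3.2(2). A bridgeless cubic graph has no loops or cut vertices, so we may assume that $\Gamma$ is simple and 2-connected.

Choose an edge $st$. By [LEC67], the vertices can be ordered with $s$ first and $t$ last, so that every other vertex has both an earlier and a later neighbour. Cut the edge $st$ into an input at $s$ and an output at $t$, and direct the other edges forwards. Each vertex now either *splits* one edge into two or *merges* two edges into one, and in both cases it is an operator of norm at most one. The amplitude is the trace of the composite $B$ of these operators.

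Let $u'$ be the first merging vertex. The vertices before it all split, so they form a tree rooted at $s$. Since $\Gamma$ is simple, the two edges entering $u'$ come from different vertices. Let $u$ be the later of these two vertices, let $x$ be the edge entering $u$, and let $w$ be the edge entering $u'$ which does not come from $u$.

We may apply the ancestors of $u'$ before all the other vertices, with $u$ last among them, and then apply $u'$. Let $D$ be the composite of the ancestors other than $u$. Both $x$ and $w$ are outputs of $D$. The vertices $u$ and $u'$ act on these two outputs by an operator $K$ of the form in Lemma 3.2(3). The remaining vertices have norm at most one, so
$$
|A(\Gamma)|^2\le N\|B\|_2^2\le N\|(K\otimes1)D\|_2^2=N\operatorname{tr}(K^*K\sigma),
$$
where $\sigma$ is the partial trace of $DD^*$ over the outputs other than $x$ and $w$.

We have $\operatorname{tr}\sigma=\|D\|_2^2\le N$. We also have $0\le\sigma\le1$. To see this, start with the identity on the input and follow the paths from $s$ to $x$ and $w$. Where the paths separate, we conjugate by an operator of norm at most one. At every other vertex one output is traced out, so we apply a completely positive map $X\mapsto\sum_aM_aXM_a^*$ with $\sum_aM_aM_a^*\le1$. Both operations preserve the bounds $0\le X\le1$.

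It follows that $\|\sigma\|_2^2\le N$. Hence
$$|A(\Gamma)|^2\le N\,\|K\|_4^2\,\|\sigma\|_2\le N(\varepsilon N)^{1/2}N^{1/2}=\varepsilon^{1/2}N^2.\qquad∎$$

Couplings are contractive, and their networks with bridges have amplitude zero. This proves Theorem 1.

## 4 Degenerate Triples

We next describe the points of $\mathcal O^3$ near which the cube can fail to decay.

**Definition 4.1.** A triple $(x_1,x_2,x_3)\in\mathcal O^3$ is *degenerate* if, for all $i\ne j$,
$$gx_j+hx_i\in-\mathcal O\qquad\text{for all }g\in G_{x_i},\ h\in G_{x_j}.$$

**Lemma 4.2.** *If $\mathcal O^3$ contains a degenerate triple, then $\lambda$ is exceptional.*

*Proof.* Taking norms in the definition gives
$$\langle gx_j,hx_i\rangle=-\tfrac12|\lambda|^2.\tag{5}$$
With $g=h=1$ this shows that $|x_1+x_2+x_3|^2=0$. Next put $g=\exp(sx_i)$ and $h=\exp(tx_j)$. The mixed derivative of (5) at $s=t=0$ is $-|[x_i,x_j]|^2$, so the $x_i$ commute. After conjugating, we may assume that $x_i=\mu_i\in\mathcal O\cap\mathfrak t=W\lambda$.

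Let $\alpha\in R_1$ and $\beta\in R_2$; the other pairs of indices are treated in the same way. The reflections $s_\alpha$ and $s_\beta$ have representatives in $G_{\mu_1}$ and $G_{\mu_2}$ respectively. By (5),
$$0=\langle s_\alpha\mu_2-\mu_2,\ s_\beta\mu_1-\mu_1\rangle=\langle\mu_2,\alpha^\vee\rangle\langle\mu_1,\beta^\vee\rangle\langle\alpha,\beta\rangle .$$
The first two factors are nonzero, so $\alpha\perp\beta$.

Suppose that $\alpha$ and $\beta$ are not strongly orthogonal. The roots in their span then form a system of type $B_2$ in which $\alpha$ and $\beta$ are short. Let $\mathfrak s\cong\mathfrak{so}(5)$ be the corresponding subalgebra, with elementary skew matrices $L_{pq}$. We can write
$$\mu_2=z_2+aL_{12},\qquad\mu_1=z_1+bL_{34},$$
where $a,b\neq0$ and $z_1,z_2\in\mathfrak t$ centralise $\mathfrak s$. Rotations $g$ of the coordinates $1,2,5$ fix $\mu_1$, and rotations $h$ of the coordinates $3,4,5$ fix $\mu_2$. So all the elements
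$$z_1+z_2+a\,gL_{12}+b\,hL_{34}$$
lie in $-\mathcal O$. Since $-\mathcal O$ meets $\mathfrak t$ in a finite set, it meets $z_1+z_2+\mathfrak s$ in finitely many $SO(5)$-orbits. By connectedness, the elements above lie in a single one. This is impossible, because $aL_{12}+bL_{34}$ has rank four and $aL_{15}+bL_{35}$ has rank two. ∎

**Proposition 4.3.** *Let $G$ be simple. There are no exceptional weights in types $A_1$ and $B_2$. In types $A_2$ and $G_2$, the exceptional weights are exactly the regular ones. In types $F_4$, $E_6$ and $E_8$, all regular weights are exceptional. In the remaining types, the exceptional weights lie in finitely many proper subspaces.*

*Proof.* Three vectors of equal length with sum zero make angles of $120^\circ$. This excludes $A_1$. In rank two, write $\mu_i=w_i\lambda$. Two of the $w_i$ have the same determinant, so $W$ contains a rotation of order three. This excludes $B_2$. If $\lambda$ is singular in type $A_2$ or $G_2$, then $R_i$ consists of the two roots perpendicular to $\mu_i$, so the $R_i$ are not orthogonal.

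The systems $A_2,G_2,F_4,E_6,E_8$ each contain a full rank sum of copies of $A_2$. The product $w$ of the Coxeter elements of these copies satisfies $1+w+w^2=0$. The triple $(\lambda,w\lambda,w^2\lambda)$ shows that every regular $\lambda$ is exceptional.

In general, an exceptional weight lies in $\ker(1+w+w')$ for some $w,w'\in W$. If this kernel is all of $\mathfrak t$, then $1+w$ is orthogonal, so $1+w+w^2=0$. Thus $w$ has order three and no nonzero fixed vector. This cannot happen in odd rank, which excludes $E_7$. A signed permutation of order three fixes a line for each of its cycles, which excludes all classical types other than $A_2$. ∎

*Remark 4.4.* Singular weights can be exceptional. For $SU(6)$, take $\mu_1=(0,0,1,2,-1,-2)$ and its cyclic shifts by two and four places. These have sum zero, and $R_i=\{\pm(e_{2i-1}-e_{2i})\}$.

## 5 Decay of the Cube

We cut a coupling into pieces concentrated near points of $\mathcal O^3$ and estimate each piece separately. A face of the cube is a cycle of four edges. Three of its vertices produce a state whose two free ends can be rotated independently by stabiliser subgroups. The fourth vertex requires these ends to have sum in $-\mathcal O$, and near a non-degenerate triple this happens with small probability.

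**Proposition 5.1.** *Let $(x_1,x_2,x_3)\in\mathcal O^3$ be non-degenerate. There are neighbourhoods $U_i$ of $x_i$ and a number $\delta>0$ with the following property. Fix smooth functions $\varphi_i:\mathcal O\to[0,1]$ supported in $U_i$, and put $\chi_i=\operatorname{Op}(\varphi_i)$. Then for all $k$ and all couplings $T$,*
$$\square\big((\chi_1\otimes\chi_2\otimes\chi_3)T\big)\le Ck^{-\delta}N.$$

*Proof.* After permuting legs, we may assume that the condition of Definition 4.1 fails for the indices $1,2$. Invariant polynomials separate the orbits of $G$, so there is a real invariant polynomial $\psi$ on $\mathfrak g$ whose zero set is $-\mathcal O$. For $0<\eta\le1$, put
$$f_\eta=\frac{\eta}{|\psi+i\eta|}.$$

*Step 1: the neighbourhoods.* The analytic function $(g,h)\mapsto\psi(gx_2+hx_1)$ on $G_{x_1}\times G_{x_2}$ is not identically zero. Using local sections of $G\to\mathcal O$, we identify $G_x\times G_y$ with $G_{x_1}\times G_{x_2}$ by conjugation for $(x,y)$ near $(x_1,x_2)$. Lemma 2.5 then gives neighbourhoods $U_1,U_2$ and $\theta>0$ such that
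$$
\int_{G_x}\int_{G_y}f_\eta(gy'+hx')\,dh\,dg\le C\eta^\theta\qquad(x,x'\in U_1,\ \ y,y'\in U_2).\tag{6}
$$
We take $U_3=\mathcal O$. By Lemma 3.2(2), it is enough to bound $\square(T')$ for $T'=(\chi_1\otimes\chi_2\otimes1)T$.

*Step 2: reduction to an operator norm.* Let $M_a:\overline V\to V$ be the slices of $T$. The slices of $T'$ are $\chi_2M_a\overline\chi_1$, so
$$
Q(T')_{abcd}=\operatorname{tr}\big(M_a^*\cdot\chi_2^2M_b\,(\overline\chi_1^{\,2}M_c^*\chi_2^2)\,M_d\,\overline\chi_1^{\,2}\big).
$$
Regard the matrices $M_a$ as vectors $m_a\in V\otimes V$, and the matrices $M_c^*$ as vectors $n_c\in\overline V\otimes\overline V$. Both families are orthonormal, and the $m_a$ span a subrepresentation isomorphic to $\overline V$. Let $P$ be the projection onto it. Put $E=\chi_2^2\otimes\chi_1^2$ and $E'=\overline\chi_1^{\,2}\otimes\overline\chi_2^{\,2}$. The formula above becomes
$$Q(T')_{abcd}=\big\langle m_a,\ E\,(M_b\otimes M_d^{\mathsf T})\,E'n_c\big\rangle .$$
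Define
$$\Psi(Y)=\sum_{b,d}(M_b\otimes M_d^{\mathsf T})^*\,Y\,(M_b\otimes M_d^{\mathsf T}).$$
This is a tensor product of two maps of the form $Y\mapsto S^*(Y\otimes1)S$, where $S:\overline V\to V\otimes V$ is an equivariant isometry. It is therefore unital, completely positive and $G\times G$-equivariant. By (4),
$$\square(T')=\sum_c\big\langle n_c,\ E'\,\Psi(EPE)\,E'n_c\big\rangle.\tag{7}$$

*Step 3: smoothing the projection.* Let $e_p$ be an orthonormal basis of $\mathfrak g$. Substitute the operators
$$k^{-1}\big(J(e_p)\otimes1+1\otimes J(e_p)\big)$$
for the variables of $\psi$, using symmetric ordering, and call the result $\Omega$. It is self-adjoint, and it is the image of a central element of the enveloping algebra under the diagonal action.

The operators $J(e_p)/k$ have bounded norm and bounded Lipschitz seminorm. So $\operatorname{Lip}(\Omega)\le C$ with respect to $G\times G$, and repeated use of Lemma 2.4(1) gives
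$$\|\Omega v-\psi(y'+x')v\|\le Ck^{-1/2}\qquad\text{for }v=v_{y'}\otimes v_{x'}.\tag{8}$$
On the range of $P$, the operator $\Omega$ is a real scalar $\omega_k$. The same computation on the vector $\overline v_\lambda\in\overline V$ gives $\omega_k=\psi(-\lambda)+O(k^{-1/2})=O(k^{-1/2})$.

Let $R=i\eta\,(\Omega-\omega_k+i\eta)^{-1}$. Then $\|R\|\le1$ and $\operatorname{Lip}(R)\le C/\eta$. Moreover $R$ commutes with $P$ and is the identity on its range, so $P\le R^*R$. Put
$$Y=ER^*RE,\qquad X=E'\,\Psi(Y)\,E'.$$
The operators $Y$, $\Psi(Y)$ and $X$ lie between $0$ and $1$ and have Lipschitz seminorm at most $C/\eta$. By (7),
$$\square(T')\le N\|X\|.\tag{9}$$

*Step 4: the symbols.* Applying $R$ to the vector in (8), and using $|\omega_k|\le Ck^{-1/2}$, we find that
$$\|Rv\|\le f_\eta(y'+x')+Ck^{-1/2}/\eta .$$
Since $s_Y(y',x')=\|REv\|^2\le\|REv\|$, Lemma 2.4(3) gives
$$s_Y(y',x')\le\mathbf 1_{U_2\times U_1}(y',x')\,f_\eta(y'+x')+Ck^{-1/2}/\eta.\tag{10}$$
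Applying Lemma 2.4(3) to $E'$ gives
$$s_X(x,y)\le\mathbf 1_{U_1\times U_2}(x,y)\operatorname{tr}(\varrho_{x,y}Y)+Ck^{-1/2},$$
where $\varrho_{x,y}$ is the image of $\overline p_x\otimes\overline p_y$ under the trace dual of $\Psi$.

Fix $(x,y)\in U_1\times U_2$. By equivariance, $\varrho_{x,y}$ is a density matrix invariant under $G_x\times G_y$, so the measure in (3) is invariant too. We may therefore average the right side of (10) over $G_x\times G_y$ before integrating it. The average of its first term is zero on an orbit which misses $U_2\times U_1$. On any other orbit it is at most $C\eta^\theta$, by (6). Thus (3) gives
$$\sup s_X\le C(\eta^\theta+k^{-\gamma}/\eta),$$
and (2) gives the same bound for $\|X\|$. Take $\eta=k^{-\gamma/2}$ and use (9). ∎

**Theorem 5.2.** *If $\lambda$ is not exceptional, there is $\delta>0$ such that $\square(T)\le CN^{1-4\delta}$ for every $k$ and every coupling $T$. Consequently $|A(\Gamma)|\le CN^{1-\delta}$ for every non-melonic network of couplings.*

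*Proof.* By Lemma 4.2, Proposition 5.1 applies at every point of $\mathcal O^3$. Finitely many of the resulting sets $U_1\times U_2\times U_3$ cover $\mathcal O^3$. Choose a finite smooth partition of unity $\{\varphi_p\}$ on $\mathcal O$, fine enough that each product of three supports lies in one of these sets. Put $\chi_p=\operatorname{Op}(\varphi_p)$, so that $\sum_p\chi_p=1$. By Lemma 3.2(1),
$$\square(T)^{1/8}\le\sum_{p,q,r}\square\big((\chi_p\otimes\chi_q\otimes\chi_r)T\big)^{1/8}\le C(k^{-\delta'}N)^{1/8}$$
for some $\delta'>0$. Since $N\asymp k^{\dim\mathcal O/2}$, this proves the first claim. The second follows from Theorem 1. ∎

## 6 Couplings for Exceptional Weights

We begin with a lemma which turns a block of a coupling into a lower bound for its cube.

**Lemma 6.1.** *Let $T$ be a coupling and let $P_1,P_2,P_3$ be orthogonal projections on $V$. Then*
$$\square\big((P_1\otimes P_2\otimes P_3)T\big)\le\frac{\operatorname{rank}P_1}{N}\,\square(T).$$

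*Proof.* By Lemma 3.2(2) we may assume that $P_2=P_3=1$. Put $K=\sum_aM_a\otimes\overline{M_a}$ and $\Pi=\overline{P_1}\otimes P_1$. By (4), the left side is
$$\operatorname{tr}(\Pi K^*K\Pi)^2\le\operatorname{tr}\big(\Pi(K^*K)^2\big)\le\operatorname{tr}\big((\overline{P_1}\otimes1)(K^*K)^2\big).$$
The operator $K$ is equivariant, so in the last expression we may replace $\overline{P_1}$ by its average over $G$. This average is the scalar $\operatorname{rank}(P_1)/N$. ∎

Now fix weights $\mu_1,\mu_2,\mu_3$ which show that $\lambda$ is exceptional. Let $L=G_{\mu_1}\cap G_{\mu_2}\cap G_{\mu_3}$. This group is the centraliser of a torus, so it is connected. The roots of $G_{\mu_i}$ are those of $L$ together with $R_i$. The groups $G_{\mu_i}$ are conjugate, so the sets $R_i$ have a common size $2r$, and
$$\dim G/L=\dim\mathcal O+2r.\tag{11}$$
Put $v=v_{\mu_1}\otimes v_{\mu_2}\otimes v_{\mu_3}$. We construct a coupling by averaging $v$. Invariants built from extremal weight vectors in this way occur in Kumar's proof of the Parthasarathy–Ranga Rao–Varadarajan conjecture [Kum88]; we need their size for large $k$.

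**Lemma 6.2.** *For all large $k$ divisible by $6$, there is a symmetric coupling $T$ with $|\langle v,T\rangle|^2\ge ck^{-r}$.*

*Proof.* Realise $V_{k\lambda}$ inside $V_\lambda^{\otimes k}$, so that $v_{\mu_i}=\xi_i^{\otimes k}$ for unit vectors $\xi_i\in V_\lambda$ of weight $\mu_i$. Let $u=\int_Ggv\,dg$. Then
$$I_k:=\|u\|^2=\langle v,u\rangle=\int_G\Delta(g)^k\,dg,\qquad\Delta(g)=\prod_i\langle\xi_i,g\xi_i\rangle.$$
We have $|\Delta|\le1$, with equality exactly on $L$. The connected group $L$ acts on $\xi_1\otimes\xi_2\otimes\xi_3$ by a character which is trivial on its maximal torus, and hence trivial. So $\Delta$ descends to $G/L$.

For $a$ orthogonal to the Lie algebra of $L$, we have
$$\log\Delta(\exp a)=-\tfrac12\sum_i\operatorname{Var}_{\xi_i}J(a)+O(|a|^3).$$
The linear term vanishes because $\sum\mu_i=0$. The sum of variances is positive definite, since the $i$-th variance vanishes only when $a$ centralises $\mu_i$. Laplace's method gives $I_k\asymp k^{-\dim(G/L)/2}$. By (11), $NI_k\asymp k^{-r}$.

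It remains to symmetrise. Let $\pi\in S_3$ permute the legs. If the permuted triple is not conjugate under $G$ to $(\mu_1,\mu_2,\mu_3)$, then $\langle v,\pi u\rangle$ is the integral of the $k$-th power of a continuous function of modulus less than one. It is therefore exponentially small.

If the two triples are conjugate, then $\pi v=\zeta^kgv$ for some $g\in G$ and some phase $\zeta$ independent of $k$. Hence $\pi u=\zeta^ku$. Since $\pi^6=1$ and $u\ne0$ for all large $k$, we have $\zeta^6=1$. So $\pi u=u$ when $6$ divides $k$.

For large $k$ divisible by $6$, the symmetric invariant $u'=\sum_\pi\pi u$ thus satisfies $|\langle v,u'\rangle|\ge I_k/2$ and $\|u'\|\le6\sqrt{I_k}$. Take $T=\sqrt N\,u'/\|u'\|$. ∎

**Theorem 6.3.** *The couplings of Lemma 6.2 satisfy $\square(T)\ge cN$.*

*Proof.* Let $H_i$ be the compact semisimple subgroup whose complexified Lie algebra is generated by the root spaces of $R_i$. It is trivial if $r=0$. By strong orthogonality the $H_i$ commute, so $H=H_1\times H_2\times H_3$ acts on $V$.

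The group $H_i$ centralises $\mu_i$ and is semisimple, so $\mu_i$ vanishes on its Cartan subalgebra. The other two weights are therefore opposite there. Let $F_i$ be the irreducible $H_i$-module with extremal weight $k\mu_{i+1}$, with indices taken modulo $3$. The roots of $H_i$ which are not orthogonal to $\mu_{i+1}$ are exactly those in $R_i$. By Weyl's formula,
$$d_i:=\dim F_i\asymp k^r.$$

The vector $v_{\mu_i}$ is a highest weight vector for a suitable choice of positive roots, so it generates an irreducible $H$-submodule $V_i\subset V$. Comparing extremal weights gives unitary isomorphisms
$$V_1\cong F_3\otimes\overline{F_2},\qquad V_2\cong F_1\otimes\overline{F_3},\qquad V_3\cong F_2\otimes\overline{F_1}.$$
The $H$-invariants in $V_1\otimes V_2\otimes V_3$ are spanned by the product $m$ of the three identity tensors in $F_i\otimes\overline{F_i}$. This is the matrix multiplication tensor. The projection of $T$ to $V_1\otimes V_2\otimes V_3$ is therefore $\kappa m$ for some scalar $\kappa$.

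Extremal weight spaces are lines, so $|\langle v,m\rangle|=1$. By Lemma 6.2, $|\kappa|^2\ge ck^{-r}$. In the cube amplitude of $m$, each index runs around a face, and there are two faces for each $F_i$. Hence $\square(m)=(d_1d_2d_3)^2$. Lemma 6.1 now gives
$$\square(T)\ge\frac{N}{d_2d_3}\,|\kappa|^8\,(d_1d_2d_3)^2\ge cN\,k^{-2r}\,k^{-4r}\,k^{6r}=cN.\qquad∎$$

*Remark 6.4.* If $V$ is self-dual, then it has a real structure because $k$ is even, and the coupling can be chosen real. Indeed, the real and imaginary parts of $T$ are symmetric invariants of norm at most $\sqrt N$. By Lemma 3.2(1), one of them has cube amplitude at least $2^{-8}cN$, and normalising it does not decrease this amplitude.

## Appendix A. Estimates for Coherent States

We prove Lemma 2.4. Write $\Lambda=\operatorname{Lip}(X)$. If $\Lambda=0$ then $X$ is a scalar, so we assume $\Lambda>0$.

*Proof of (1).* By equivariance we may take $x=\lambda$. Put $v=v_\lambda$ and $u=Xv-s_X(\lambda)v$, so that $u\perp v$. Let $E_\alpha$, for $\alpha>0$, be the raising operators, and let $\rho$ be half the sum of the positive roots. With the standard normalisation, the formula for the quadratic Casimir shows that $2\sum_{\alpha>0}E_\alpha^*E_\alpha$ acts on the weight space of $\mu=k\lambda-\beta$ by
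$$\big(|k\lambda|^2-|\mu|^2\big)+2\langle\beta,\rho\rangle.\tag{12}$$
Both terms are non-negative.

Suppose $\beta\ne0$. The module is generated from $v$ by the lowering operators of those positive roots which are not orthogonal to $\lambda$, so $\beta$ is a sum of such roots. There is thus a constant $c_1>0$ with
$$\langle\beta,\lambda\rangle\ge c_1|\beta|,\qquad\langle\beta,\rho\rangle\ge c_1|\beta|,\qquad|\beta|\ge c_1.$$
If $|\beta|\le c_1k$, the first term of (12) is $2k\langle\lambda,\beta\rangle-|\beta|^2\ge c_1^2k$. Otherwise the second term is at least $2c_1^2k$. Since $E_\alpha u=[E_\alpha,X]v$, we obtain
$$c_1^2k\,\|u\|^2\le2\sum_{\alpha>0}\|E_\alpha u\|^2\le C\Lambda^2.\qquad∎$$

*Proof of (2).* Put
$$Y=X-\operatorname{Op}(s_X)=N\int(X-s_X(x))\,p_x\,dx.$$
By (1) and Cauchy–Schwarz,
$$\|Y\|_2^2=N\int\big\langle Yv_x,(X-s_X(x))v_x\big\rangle\,dx\le\|Y\|_2\cdot C\sqrt N\,k^{-1/2}\Lambda .$$
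So $\|Y\|_2^2\le CN\Lambda^2/k$. The map $X\mapsto\operatorname{Op}(s_X)$ is equivariant and does not increase the operator norm, so $\operatorname{Lip}(Y)\le2\Lambda$.

Let $m=\|Y\|$, and choose a unit vector $\xi$ with $\|Y\xi\|=m$. For $g=\exp a$ with $|a|\le m/4\Lambda$, we have $\|Yg\xi\|\ge m/2$. Writing $n=\dim G$ and using Schur's lemma, we get
$$c\,m^2\min(1,m/\Lambda)^n\le\int_G\|Yg\xi\|^2\,dg=\frac{\|Y\|_2^2}{N}\le\frac{C\Lambda^2}{k}.$$
Hence $m\le C\Lambda k^{-1/(n+2)}$. ∎

*Proof of (3).* By equivariance, $[J(a),\operatorname{Op}\varphi]$ is $\operatorname{Op}$ of a derivative of $\varphi$, up to a factor of $i$. This bounds the Lipschitz seminorm. The symbol of $\operatorname{Op}(\varphi)$ at $x$ is the average of $\varphi$ against the probability measure $N|\langle v_x,v_y\rangle|^2dy$.

The function $|\langle v_x,v_y\rangle|^2$ is the $k$-th power of the same function for $V_\lambda$. Since $\mathcal O$ embeds in the projective space of $V_\lambda$, it is at most $e^{-ck\,d(x,y)^2}$. Together with $N\le Ck^{\dim\mathcal O/2}$, this shows that the symbol is $\varphi(x)+O(k^{-1/2})$. The claim now follows from (1). ∎
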